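# Generic cusps and Lipschitz metrics for 1D isentropic Euler flow: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu and Shen recently showed that the first singularities of one-dimensional isentropic gas flow are generically finitely many cube-root cusps. They also showed that the flow is Lipschitz in two transport metrics up to the first singular time. We derive these results from one linear system. Genericity follows by adding two explicit solutions of that system and applying Sard's theorem in the plane. Both Lipschitz estimates follow from one integration with an exponential weight. We also improve the error term in the cusp expansion, and show that two regularity assertions in the original statement need correction.

## 1. Introduction

Fix $\gamma>1$ and $\bar\tau>0$, and consider
$$\tau_t-u_x=0,\qquad u_t+p(\tau)_x=0,\qquad p(\tau)=\tau^{-\gamma}/\gamma. \tag{1}$$
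Put
$$c=\tau^{-(\gamma+1)/2},\qquad \varphi=\frac{2}{\gamma-1}\tau^{-(\gamma-1)/2},\qquad \lambda=\frac{\gamma+1}{4\tau}.$$
The Riemann invariants $r=u-\varphi$ and $s=u+\varphi$ satisfy $r_t-cr_x=0$ and $s_t+cs_x=0$. As functions of $(r,s)$ on $\{s>r\}$,
$$u_r=u_s=\tfrac12,\qquad \tau_r=-\tau_s=\frac1{2c},\qquad c_s=-c_r=\lambda. \tag{2}$$

Let $\mathcal X^k$ be the set of data with $\tau_0>0$ and $(\tau_0-\bar\tau,u_0)\in(C^k\cap W^{1,1}(\mathbb R))^2$. Its topology is given by the norm $\|\cdot\|_{C^k}+\|\cdot\|_{W^{1,1}}$, where $\|\cdot\|_{C^k}$ is the supremum norm of the derivatives up to order $k$. Let $t^*$ be the lifespan of the classical solution.

### Previous results

Compressive data blow up in finite time, by work of Lax [10] and Chen, Pan and Zhu [6]. Lebaud [11], Chen and Dong [7] and Kong [9] described the cube-root cusp under a nondegeneracy hypothesis. Rakhimov [12] studied generic singularities of Riemann invariants by singularity theory. Shavlukov [13] proved genericity statements on small compact sets of the hodograph plane, by adding solutions of the linear hodograph equation.

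For the Cauchy problem with large data, the best result I know is that of Chen, Hu and Shen [5], and I know of no other proof of it. It has three parts.

- **A.** For an open dense set of data in $\mathcal X^3$, the solution is $C^2$ on $\mathbb R\times[0,t^*]$ except at finitely many points $(x^*,t^*)$.
- **B.** Each such point is of "Type 1". One Riemann invariant stays smooth there, and $\tau,u$ have cube-root expansions with error $O(\rho^{4/9})$, where $\rho=|x-x^*|+|t-t^*|$.
- **C.** For data of small total variation, the flow is Lipschitz up to the first singular time in two Finsler transport metrics.

Their proof of A and B uses a semilinear system in six unknowns, three-parameter families of local perturbations, and Thom's transversality theorem, for whose application they refer to Bressan and Chen [1]. Their proof of C follows the scheme of [2] and combines six differential inequalities with interaction potentials.

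### Results

**Theorem 1.** Let $k\ge3$. There is an open dense set $\mathcal D\subset\mathcal X^k$ such that, for data in $\mathcal D$, we have $t^*<\infty$ and the following hold.

(a) The solution extends continuously to $\mathbb R\times[0,t^*]$. It is $C^k$ there, except on a finite nonempty subset of the line $t=t^*$.

(b) Each exceptional point $(x^*,t^*)$ is of Type 1, meaning that (9) below or its mirror image holds. Exactly one of $r_x,s_x$ is unbounded near it. Suppose it is $r_x$; the other case follows by the reflection $(x,u)\mapsto(-x,-u)$. Then $s$ is $C^1$ up to $(x^*,t^*)$, and there is $\zeta\ne0$ such that, for $t\le t^*$ and $\rho\to0$,
$$\tau=\tau^*+\zeta\,\xi^{1/3}+\mathrm{Err},\qquad u=u^*+c^*\zeta\,\xi^{1/3}+\mathrm{Err},\qquad \xi=x-x^*+c^*(t-t^*). \tag{3}$$
Stars denote values at $(x^*,t^*)$. Both errors are $o(\rho^{1/3})$. If the datum is of class $C^4$, they are $O(|t-t^*|^{1/2}+|x-x^*|^{2/3})$.

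This gives A and B, with a better error than $O(\rho^{4/9})$ for $C^4$ data. It differs from the wording of B in two places.

- The error $O(\rho^{4/9})$ is asserted in [5] for $C^3$ data, but is derived there using fourth-order Taylor remainders.
- The second invariant is called "smooth" in [5], while the argument there gives its first derivatives.

Section 6 shows that both assertions, read literally, fail for every choice of the open dense set. So neither change can be avoided.

**Theorem 2.** Let $\eta,\Lambda,T>0$. Consider a path of solutions, smooth for $t<T$ and with at most generic singularities at $t=T$, such that
$$\Lambda^{-1}\le\tau\le\Lambda,\qquad \int(|r_x|+|s_x|)\,dx\le\eta .$$
Each of the two Finsler norms of [5], evaluated on the tangent to the path, satisfies $\mathcal N(t)\le C\mathcal N(0)$ for $0\le t\le T$, where $C=C(\gamma,\eta,\Lambda,T)$. In particular, C holds.

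The norms are recalled in Section 5. Smallness of $\eta$ is needed in C only to bound $\tau$.

The main new contribution is the proofs, in particular Lemma 3 and Section 5. Characteristic coordinates and the linearity of the hodograph system are classical. Theorems 1 and 2 use no lemma of [5], [1] or [2]. They use Sard's theorem (the critical values of a smooth map between open subsets of $\mathbb R^2$ have measure zero) and the following standard local theory [8]. Data in $\mathcal X^k$ have a unique $C^k$ solution on a maximal strip $\mathbb R\times[0,t^*)$. The functions $\tau,1/\tau,u,r_x,s_x$ are bounded on each shorter strip. If $t^*<\infty$, they are not all bounded on the whole strip.

## 2. The linear system

Label a point $(x,t)$ by the feet $a$ and $b$ of the characteristics of speed $-c$ and $+c$ through it. Then $r=r_0(a)$ and $s=s_0(b)$, so $u,\tau,c$ are *known* functions of $(a,b)$. The map $\Phi:(a,b)\mapsto(x,t)$ solves the linear problem
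$$x_a=c\,t_a,\qquad x_b=-c\,t_b,\qquad \Phi(y,y)=(y,0). \tag{4}$$
Eliminating $x$ gives
$$2c\,t_{ab}+c_bt_a+c_at_b=0. \tag{5}$$
In terms of $P=2\sqrt c\,t_a$ and $Q=-2\sqrt c\,t_b$, the problem becomes
$$P_b=\frac{c_a}{2c}Q,\qquad Q_a=\frac{c_b}{2c}P,\qquad P=Q=c^{-1/2}\ \text{ on }a=b. \tag{6}$$

For $z=(a,b)$, let $\Delta(z)$ be the closed triangle with vertices $(a,b)$, $(a,a)$, $(b,b)$. Define
$$W=\{z\in\mathbb R^2:\ s-r>0\text{ on }\Delta(z)\}.$$
This is an open neighbourhood of the diagonal, and $z\in W$ implies $\Delta(z)\subset W$.

**Lemma 1.** Problem (4) has a $C^k$ solution on $W$. On each $\Delta(z)\subset W$ it is unique and depends only on the data between $a$ and $b$. Near each point of $W$, it depends continuously in $C^k$ on the data.

*Proof.* Integrating (6) from the diagonal gives a linear Volterra system. Its $n$th Picard term is $O(C^n|a-b|^n/n!)$. This gives existence, uniqueness and continuous dependence for $P,Q$. Applying $\partial_a+\partial_b$ to (6) gives a system of the same form with lower-order sources, and (6) supplies the transversal derivatives. So the same conclusions hold in $C^{k-1}$. By (6), the forms
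$$dt=\frac{P\,da-Q\,db}{2\sqrt c},\qquad dx=\frac{\sqrt c}{2}(P\,da+Q\,db)$$
are closed. Integrate them from the diagonal. ∎

Let $\Omega$ be the set of labels of points of $\mathbb R\times(0,t^*)$. Characteristics of different families cross transversally and at most once. Hence the labelling is a $C^k$ diffeomorphism onto the open set $\Omega$.

If two characteristics meet, any two of opposite families that start between them and approach each other meet no later. Thus $\Delta(z)\subset\Omega\cup\{a=b\}$ for $z\in\Omega$. It follows that $\Omega\subset W$ and that $\Phi$ inverts the labelling. On $\Omega$,
$$P,Q>0,\qquad r_x=\frac{r_0'(a)}{\sqrt c\,P},\qquad s_x=\frac{s_0'(b)}{\sqrt c\,Q}.$$
Since the labelling is continuous, $\Omega$ is relatively closed in $\{z\in W:0<t(z)<t^*\}$. Therefore
$$\Omega\ \text{ is a connected component of }\ \{z\in W:\ 0<t(z)<t^*\}. \tag{7}$$

Along $a=\text{const}$ we have $dP/dt=P_b/t_b=\lambda r_0'(a)/\sqrt c$. This gives Lax's formula
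$$P=c(a,a)^{-1/2}+r_0'(a)\int_0^t\frac{\lambda}{\sqrt c}\,dt'. \tag{8}$$
The same formula holds for $Q$ along $b=\text{const}$, with $s_0'(b)$ in place of $r_0'(a)$.

For $N\ge1$, define a compact subset of $W$ by
$$K_N^-=\{z\in[-N,N]^2:\ s-r\ge1/N\text{ on }\Delta(z),\ \ r_0'(a)\le-1/N\}.$$
Define $K_N^+$ in the same way, with last condition $s_0'(b)\le-1/N$.

**Lemma 2.** Every nonconstant datum has an open neighbourhood $\mathcal O\subset\mathcal X^k$ and a number $N$ such that, for all data in $\mathcal O$:

- $t^*<\infty$ and $\overline\Omega\subset W$;
- the zeros of $t_a$ in $\overline\Omega$ lie in $K_N^-$, and those of $t_b$ lie in $K_N^+$;
- the set $\Sigma=\{z\in\overline\Omega:t_at_b=0\}$ is compact and nonempty, and $t=t^*$ on it.

*Proof.* We first recall Chen's density bound [4]. The functions $R=r_x$ and $S=s_x$ satisfy
$$R_t-cR_x=\lambda R(S-R),\qquad S_t+cS_x=\lambda S(R-S).$$
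Let $M>0$ bound them initially, and put $m(t)=\sup_x\max(R-M,S-M,0)$. On any shorter strip, the first right side is at most a constant times $m$ wherever $R>M$, and similarly for the second. Gronwall's inequality gives $m=0$. Hence $\tau_t=(R+S)/2\le M$. Also $2\varphi\le\sup s_0-\inf r_0$. Thus
$$C^{-1}\le\tau\le C(1+t),\qquad \frac{\lambda}{\sqrt c}=\frac{\gamma+1}4\,\tau^{(\gamma-3)/4}\ge C^{-1}(1+t)^{-1/2}.$$
Here and below, $C$ is uniform on a small neighbourhood $\mathcal O$.

The given datum is nonconstant and has equal limits at $\pm\infty$. So $r_0'$ or $s_0'$ is at most $-1/C$ at some point, throughout $\mathcal O$. As $P,Q>0$, formula (8) gives $t^*\le C$. Consequently, on $\overline\Omega$,
$$s-r\ge C^{-1},\qquad 0\le a-b\le C,\qquad P\ge C^{-1}-C\max(-r_0'(a),0).$$
The first bound gives $\overline\Omega\subset W$, because $z\in\overline\Omega$ implies $\Delta(z)\subset\overline\Omega$.

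By the third bound, $P=0$ forces $r_0'(a)\le-C^{-2}$. The derivative of the given datum is integrable and uniformly continuous, so it tends to $0$ at infinity. After shrinking $\mathcal O$, we therefore have $P\ge1/(2C)$ outside a fixed bounded set. The same holds for $Q$. This gives $N$ and the compactness of $\Sigma$.

If $\Sigma$ were empty, $P$ and $Q$ would have a positive lower bound. Then $r_x,s_x$ would be bounded, contradicting $t^*<\infty$. Finally, $P,Q>0$ at the points of $\overline\Omega$ where $t<t^*$. ∎

## 3. Genericity

Call a point *bad* if one of the following holds:

- it lies in $K_N^-$ and $t_a=t_{aa}=t_b\,t_{aaa}=0$ there;
- it lies in $K_N^+$ and $t_b=t_{bb}=t_a\,t_{bbb}=0$ there.

**Lemma 3.** For each $N$, the set $\mathcal G_N$ of data without bad points is open and dense in $\mathcal X^k$.

*Proof.* Suppose a convergent sequence of data has bad points $z_n$. A subsequence of $z_n$ converges to a point of the corresponding set $K_N^\pm$ of the limit datum. That point is bad by Lemma 1. So $\mathcal G_N$ is open.

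For density, we may start from a datum that is $C^\infty$ on $I=(-N-3,N+3)$.

*Step 1: two explicit solutions.* By (2) and $p'=-c^2$, both $(x,t)=(-p,u)$ and $(x,t)=(u,\tau)$ solve the differential equations in (4). Hence so does
$$\Phi^\varepsilon=(x^\varepsilon,t^\varepsilon)=\Phi+\varepsilon_1(-p,u)+\varepsilon_2(u,\tau),\qquad \varepsilon\in\mathbb R^2.$$

*Step 2: Sard's theorem.* On the open set $U=\{z\in W\cap I^2:r_0'(a)\ne0\}$, write
$$t^\varepsilon_a=\tfrac12r_0'(a)\,H,\qquad H=g+\varepsilon_1+\varepsilon_2v,\qquad g=\frac{2t_a}{r_0'(a)},\qquad v=\frac1c.$$
Here $v_a=\lambda r_0'(a)/c^2\ne0$. So the equations $H=H_a=0$ are equivalent to $\varepsilon=E(z)$, where
$$E=\Big(\frac{v\,g_a}{v_a}-g,\ -\frac{g_a}{v_a}\Big):U\to\mathbb R^2 .$$
Differentiating these two equations along $\varepsilon=E(z)$ gives
$$\begin{pmatrix}1&v\\0&v_a\end{pmatrix}DE=-\begin{pmatrix}0&H_b\\H_{aa}&H_{ab}\end{pmatrix},\qquad\text{so}\qquad v_a\det DE=-H_bH_{aa}.$$

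Suppose that $t^\varepsilon_a=t^\varepsilon_{aa}=t^\varepsilon_b\,t^\varepsilon_{aaa}=0$ at $z\in U$. Then $\varepsilon=E(z)$. If $t^\varepsilon_{aaa}=0$, then $H_{aa}=0$. If $t^\varepsilon_b=0$, then $t^\varepsilon_{ab}=0$ by (5), so $H_b=0$. In both cases $\varepsilon$ is a critical value of $E$. By Sard's theorem, for almost every $\varepsilon$ there is no such $z$. The same argument applies to the other family.

*Step 3: $\Phi^\varepsilon$ comes from nearby data.* The Jacobian of $\Phi$ is nonzero on the diagonal. For small $\varepsilon$ and $|y|\le N+2$, the implicit function theorem gives smooth increasing functions $A,B$ with
$$\Phi^\varepsilon(A(y),B(y))=(y,0).$$
They tend to the identity in $C^\infty$ as $\varepsilon\to0$. Take $\chi\in C_c^\infty(-N-2,N+2)$ equal to $1$ on $[-N-1,N+1]$, and set
$$r_0^\varepsilon=r_0+\chi\,(r_0\circ A-r_0),\qquad s_0^\varepsilon=s_0+\chi\,(s_0\circ B-s_0).$$
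These data converge to the given datum in $\mathcal X^k$.

Let $V$ be the set of $z\in(-N-1,N+1)^2$ such that $s-r>1/(2N)$ on $\Delta(z)$ for the given datum. It is open, has compact closure in $W$, and contains $\Delta(z)$ whenever it contains $z$. For small $\varepsilon$, it contains the sets $K_N^\pm$ of the new datum.

On $V$, the map $(a,b)\mapsto\Phi^\varepsilon(A(a),B(b))$ solves (4) for the new datum, so it is the solution of Lemma 1. The equations defining bad points are invariant under separate changes of the variables $a$ and $b$. By Step 2, the new datum lies in $\mathcal G_N$ for almost every small $\varepsilon$. ∎

## 4. Proof of Theorem 1

Let $\mathcal D$ be the union of the sets $\mathcal O\cap\mathcal G_N$ over the pairs $(\mathcal O,N)$ of Lemma 2. By Lemma 3, it is open and dense. Fix a datum in $\mathcal D$ and a point $z_0=(a_0,b_0)\in\Sigma$. By symmetry, assume $t_a(z_0)=0$. Write $\Phi(z_0)=(x^*,t^*)$.

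**Only one family degenerates.** Suppose $t_b(z_0)=0$ as well. Then $t_{ab}(z_0)=0$ by (5). Since $z_0$ is not bad, $t_{aa}$ and $t_{bb}$ are nonzero there. Both are negative, because $t\le t^*$ on $\Delta(z_0)$.

So $z_0$ is a strict local maximum of $t$. By (7), a punctured disc about $z_0$ lies in $\Omega$. But $t_a<0$ just to the right of $z_0$, whereas $t_a>0$ on $\Omega$. This contradiction shows that $t_b(z_0)<0$.

**Nondegeneracy and finiteness.** We can now use $(a,t)$ as $C^k$ coordinates near $z_0$. Put $h=a-a_0$ and $\sigma=t^*-t$. By (7), a small box $|h|\le\delta$, $0<\sigma\le\delta$ lies in $\Omega$. Writing $x=X(a,t)$, we get from (4)
$$X_t=-c,\qquad X_a=2c\,t_a .$$
The function $X_a(\cdot,t^*)$ is nonnegative and vanishes at $a_0$. Hence $X_{aa}=0$ and $X_{aaa}\ge0$ there.

Differentiation in $a$ at fixed $t$ is the operator $\partial_a-(t_a/t_b)\partial_b$. At $z_0$ this gives first $X_{aa}=2ct_{aa}$, and then $X_{aaa}=2ct_{aaa}$. Since $z_0$ is not bad,
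$$t_a=t_{aa}=0,\qquad t_{aaa}>0,\qquad t_b<0\qquad\text{at }z_0. \tag{9}$$
The angles $\alpha=2\arctan r_x$ and $\beta=2\arctan s_x$ of [5] therefore satisfy $\alpha=-\pi$, $\alpha_a=0$, $\alpha_{aa}\ne0$ and $\beta\ne-\pi$, because $\cot(\alpha/2)=2ct_a/r_0'(a)$. This is their definition of Type 1.

As $X_{aaa}>0$ and $t_b\neq0$, the point $z_0$ is isolated in $\Sigma$. So the compact set $\Sigma$ is finite.

**Regularity.** The characteristic speeds are bounded, so every point of the line $t=t^*$ equals $\Phi(z)$ for some $z\in\overline\Omega$. If $z\notin\Sigma$, the Jacobian $2ct_at_b$ is nonzero. By (7), the local inverse of $\Phi$ maps a half-disc below that line into $\Omega$. So the solution is $C^k$ up to $\Phi(z)$.

Near $z_0\in\Sigma$, the function $X(\cdot,t)$ is strictly increasing for each $t\le t^*$. Thus $(a,t)\mapsto(X,t)$ is a homeomorphism from the closed box onto a neighbourhood of $(x^*,t^*)$ in $\{t\le t^*\}$. It follows that $r$, $s$, $s_x=-s_0'(b)/(2ct_b)$ and $s_t=-cs_x$ are continuous there. On the other hand $r_x=r_0'(a)/X_a\to-\infty$, since $r_0'(a_0)<0$.

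**The expansion.** Put $\kappa=c^*t_{aaa}(z_0)/3>0$. Taylor's formula gives
$$X(a,t^*)-x^*=\kappa h^3+h^2e(h),$$
where $e(h)=o(h)$, and $e(h)=O(h^2)$ for $C^4$ data. Since $X_t=-c^*+O(|h|+\sigma)$,
$$\xi=\kappa h^3+h^2e(h)+O(\sigma|h|+\sigma^2).$$
Let $y=(\xi/\kappa)^{1/3}$, $d=|h-y|$ and $\ell=\max(|h|,d)$. Then $h^2+hy+y^2\ge\ell^2/4$, so
$$d\,\ell^2\le4|h^3-y^3|\le C\big(\ell^2|e(h)|+\sigma\ell+\sigma^2\big).$$
Either $d\le\sqrt\sigma$, or $\ell>\sqrt\sigma$ and we may divide by $\ell^2$. In both cases
$$|h-y|\le C\big(\sqrt\sigma+|e(h)|\big). \tag{10}$$
In particular, $h=O(\rho^{1/3})$.

At fixed $t$, the derivative of $b$ in $a$ is $-t_a/t_b$, which vanishes at $z_0$. Hence $s-s^*=O(h^2+\sigma)$, while $r-r^*=r_0'(a_0)h+O(h^2)$. By (2),
$$\tau-\tau^*=\frac{r_0'(a_0)}{2c^*}\,h+O(\rho^{2/3}),\qquad u-u^*=\frac{r_0'(a_0)}2\,h+O(\rho^{2/3}).$$
Inserting (10) proves (3) and both error bounds, with $\zeta=r_0'(a_0)/(2c^*\kappa^{1/3})\neq0$. ∎

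## 5. Proof of Theorem 2

### The norms

We restate the definitions of [5, §§7.1–7.3]; their coordinates are $(X,Y)=(a,-b)$. Consider a path of solutions with parameter $\theta\in[0,1]$. The characteristics now carry arbitrary increasing labels $a,b$, which may depend on $\theta$.

Thus $r=r(a,\theta)$ and $s=s(b,\theta)$. The functions $x,t$ are smooth in $(a,b,\theta)$ up to $t=T$, and satisfy $x_a=ct_a$ and $x_b=-ct_b$. Dots denote $\partial_\theta$ at fixed labels. Write $r'=r_a$ and $s'=s_b$, and define
$$J_-=2ct_a,\qquad J_+=-2ct_b,\qquad m_-e^{i\alpha_-/2}=J_-+ir',\qquad m_+e^{i\alpha_+/2}=J_++is',$$
with $m_\pm>0$. On a level curve $\Gamma_t$ of $t$, we have $dx=J_-\,da=J_+\,db$.

The horizontal shifts are $w_\pm=\dot x\mp c\dot t$. Omitting the subscript $\pm$, the integrands of [5] are
$$F_1=mw,\qquad F_2=m\dot\tau,\qquad F_3=m\dot u,\qquad F_4=\partial_\theta\big(m\sin\tfrac\alpha2\big),$$
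$$F_5=\tfrac12m\dot\alpha+\lambda\dot t\,m\sin^2\tfrac\alpha2,\qquad F_6=\dot m-\tfrac12\lambda\dot t\,m\sin\alpha .$$
The two norms, for $j=4$ and $j=6$, are
$$\mathcal N(t)=\sum_{l=1}^j\int_{\Gamma_t}\big(|F_l^-|\,\omega^-\,da+|F_l^+|\,\omega^+\,db\big).$$
The weights are
$$\omega^-=\eta+\int_{-\infty}^x\frac{s_x^2}{\sqrt{1+s_x^2}},\qquad \omega^+=\eta+\int_x^\infty\frac{r_x^2}{\sqrt{1+r_x^2}}.$$
They lie in $[\eta,2\eta]$. At the cost of a factor $2$ in the conclusion, we replace them by $1$.

Clearly $F_4^-=\dot r'$ and $F_4^+=\dot s'$. The last two integrands are a rotation of simpler ones. Differentiating the definition of $m_-$ and $\alpha_-$ gives
$$F_6^-+iF_5^-=e^{-i\alpha_-/2}(M_-+i\dot r'),\qquad M_-=\dot J_--\lambda r'\dot t. \tag{11}$$
The same holds for the other family, with $M_+=\dot J_+-\lambda s'\dot t$.

### The estimate

*Step 1: normalize the labels.* Fix $\theta$. A relabelling independent of $\theta$ does not change $\mathcal N$. So we may assume that, for this $\theta$, we have $m_\pm=1$ on $\Gamma_0$, and $a=b=0$ at $x=t=0$. Then $|r'|,|s'|\le1$.

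The identity $dP/dt=\lambda r'/\sqrt c$ holds in any labels, and $J_-=\sqrt c\,P$. Together with its analogue for $Q$, this gives $0\le J_\pm\le m_\pm\le C$. Hence the first derivatives of $t,c,\lambda$ in $a$ and $b$ are bounded.

On $\Gamma_0$ we have $da=\sqrt{1+r_x^2}\,dx$ and $db=\sqrt{1+s_x^2}\,dx$, so $|a-x|+|b-x|\le\eta$ there. Finite propagation speed then gives $|a-b|\le C$ for $t\le T$.

*Step 2: a linear inequality.* For $j=4$, put
$$f=(w_-,\dot r,\dot r'),\qquad g=(w_+,\dot s,\dot s').$$
For $j=6$, append $M_-$ to $f$ and $M_+$ to $g$. We claim that
$$|f_b|+|g_a|\le L\,(|f|+|g|),\qquad L=L(\gamma,\eta,\Lambda,T). \tag{12}$$

The entries $\dot r,\dot r'$ do not depend on $b$, and $\dot s,\dot s'$ do not depend on $a$. Differentiating $x_b=-ct_b$ and $x_a=ct_a$ in $\theta$ gives
$$\partial_bw_-=c_b\dot t-\dot c\,t_b,\qquad \partial_aw_+=\dot c\,t_a-c_a\dot t .$$
Since $\dot t=(w_--w_+)/(2c)$ and $\dot c=\lambda(\dot s-\dot r)$, this proves (12) for $j=4$.

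For $j=6$, we also have $\dot J_\pm=O(|f|+|g|)$. By (5),
$$\partial_bJ_-=\partial_aJ_+=\lambda(s't_a+r't_b).$$
This expression, $t_a$ and $t_b$ are smooth functions of $(\tau,r',s',J_-,J_+)$, which stays in a compact set. Their $\theta$-derivatives are therefore $O(|f|+|g|)$. Hence so is
$$\partial_bM_-=\partial_b\dot J_--\lambda_br'\dot t-\lambda r'\dot t_b,$$
and likewise $\partial_aM_+$. This proves (12).

*Step 3: integrate.* By (12), almost everywhere,
$$\partial_a\big(e^{-L(a-b)}|g|\big)-\partial_b\big(e^{-L(a-b)}|f|\big)\le0.$$
For $t<T$, integrate this over the part of the region between $\Gamma_0$ and $\Gamma_t$ where $a\le n$ and $b\ge-n$. The fluxes through $a=n$ and $b=-n$ are outgoing and can be dropped. Let $n\to\infty$. Since $|a-b|\le C$,
$$\mathcal E(t):=\int_{\Gamma_t}\big(|f|\,da+|g|\,db\big)\le C\,\mathcal E(0).$$

*Step 4: compare $\mathcal E$ and $\mathcal N$.* We have $\dot r=\dot u+c\dot\tau$ and $\dot s=\dot u-c\dot\tau$. As $m_\pm=1$ on $\Gamma_0$, identity (11) gives $\mathcal E(0)\le C\mathcal N(0)$.

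As $m_\pm\le C$, every term of $\mathcal N(t)$ is directly bounded by $C\mathcal E(t)$, apart from $\int|\dot s|\,m_-\,da$ and its mirror image. For this term, use $m_-\,da\le J_+\,db+|r'|\,da$:
$$\int_{\Gamma_t}|\dot s|\,m_-\,da\le C\int|\dot s|\,db+\eta\sup|\dot s|\le C\int(|\dot s|+|\dot s'|)\,db\le C\mathcal E(t).$$
Thus $\mathcal N(t)\le C\mathcal N(0)$ for $t<T$. Fatou's lemma, in $a$ and in $b$, gives the case $t=T$. The argument is unchanged for piecewise smooth labels, with $\dot r,\dot s$ locally absolutely continuous so that $F_4^\pm$ are functions.

### Statement C

For solutions with far-field state $(\bar\tau,0)$, the variation bound gives $|2\varphi(\tau)-2\varphi(\bar\tau)|\le\eta$. So $\eta\le\varphi(\bar\tau)$ supplies a uniform $\Lambda$.

In [5], the length of a path at time $t$ is the infimum over labellings of $\int_0^1\mathcal N(t)\,d\theta$. The distance $d(t)$ between two generic solutions is the infimum of these lengths over the connecting paths that are admissible on $[0,T]$. Here $T$ is the smaller of the two lifespans. Admissible paths satisfy the hypotheses of Theorem 2, except at finitely many $\theta$, and their class does not depend on $t$.

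Integrating our estimate in $\theta$ and taking both infima gives $d(t)\le C\,d(0)$. For $C^1$ data, [5] defines the distance as a limit of such distances along approximating sequences. The inequality holds term by term along any such sequence, with a uniform constant, and so holds for the limit. ∎

## 6. The two corrections to B are necessary

This section is not used in the proofs above.

**Proposition.** Every open dense subset of $\mathcal X^3$ contains

1. a datum for which $r_x$ blows up at a point $(x^*,t^*)$ and $s$ is not $C^2$ up to that point;
2. a datum for which (3) with error $O(\rho^{4/9})$ fails at every singular point.

*Proof.* We may assume that the subset lies in $\mathcal D$.

(1) Take a nonconstant datum with $s_0$ constant, and take $(\mathcal O,N)$ from Lemma 2. The data in $\mathcal O$ with $\sup|s_0'|<1/N$ and $s_0'\ne0$ on $[-N,N]$ form a nonempty open set. For these data $K_N^+$ is empty. So for those in $\mathcal D$, it is $r_x$ that blows up, and $s_x\ne0$ at each singular point. If $s$ were $C^2$ there, then $c=-s_t/s_x$ would be $C^1$, contradicting (3).

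(2) Suppose (3) holds with error $O(\rho^{4/9})$ at a point where $r_x$ blows up. On $t=t^*$, compare it with $u-u^*=r_0'(a_0)h/2+O(h^2)$. This gives $y=h+O(|h|^{4/3})$, that is,
$$X(a,t^*)-x^*=\kappa h^3+O(|h|^{10/3}).$$
We have $t_b\ne0$ along the whole characteristic $a=a_0$ up to time $t^*$. So the integral in (8), taken up to $t^*$, is a positive $C^3$ function of $a$ near $a_0$.

Since $P=X_a/\sqrt c$, formula (8) gives $r_0'=G_1X_a(\cdot,t^*)+G_2$ with $G_1,G_2\in C^3$. Integrating by parts, we find that $r_0(a_0+h)$ is a cubic polynomial in $h$ plus $O(|h|^{10/3})$. In particular, the fourth forward difference satisfies $\delta_h^4r_0(a_0)=O(h^{10/3})$. So, for some integer $n$, the datum belongs to the closed set
$$\mathcal Z_n=\{\text{data}:\ \exists\,a\in[-n,n]\ \ \forall\,h\in(0,1/n],\ \ |\delta_h^4r_0(a)|\le nh^{10/3}\}.$$

Each $\mathcal Z_n$ is nowhere dense. To see this, first make $r_0$ smooth on $[-n-5,n+5]$. Then add $\nu^{-3.1}\chi(x)\sin\nu x$, where $\chi$ is a cutoff equal to $1$ on that interval. This perturbation tends to $0$ in $C^3\cap W^{1,1}$ as $\nu\to\infty$. Now
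$$\delta_h^4\sin(\nu\,\cdot)(a)=16\sin^4(\nu h/2)\,\sin(\nu a+2\nu h).$$
For every $a$, this has modulus at least $1$ for $h=\pi/\nu$ or for $h=3\pi/(4\nu)$. The smooth part contributes $O(\nu^{-4})$, and $\nu^{-3.1}\gg\nu^{-10/3}$. So the perturbed datum lies outside $\mathcal Z_n$ for large $\nu$.

The same argument applies to $s_0$. By Baire's theorem, every nonempty open set contains a datum outside all these sets. ∎
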